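\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Dual lattice functions in Grassmannians]{Dual lattice functions in Grassmannians and cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
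Gao, Lam and Xue expressed the canonical form of the exponential of a polytope as a sum over the dual lattice, and proposed looking for such sums in the Grassmannian. We construct them in all Grassmannians, and in all cluster varieties. Consider a region of the positive part cut out by monomial inequalities from various clusters, such that the inequalities that are tight at any one point come from a single cluster. We prove that its closure in a suitable compactification is a positive geometry, whose canonical form is the cluster volume form times the generating function of the lattice points in its normal cones. In finite type the same holds for every convex cluster polytope, with the sum running over all cluster monomials. Examples include superunitary regions, curved associahedra in $\Gr(2,n)$ that give the $\alpha'$-corrected scalar amplitude, and regions in every $\Gr(k,n)$ whose canonical forms enumerate weakly separated collections. Conversely, we show that canonical forms of this shape force exchange relations between adjacent vertices.
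\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lattice points and cluster monomials}
Let $P\subset\R^d$ be a full-dimensional rational polytope and let $E=\exp(P)\subset\R^d_{>0}$. The dual lattice function of Gao, Lam and Xue \cite{GLX} can be written as
\begin{equation}\label{eq:intro}
K_E=\sum_m \frac{m}{\max_E m},
\end{equation}
where $m$ runs over the Laurent monomials in $d$ variables. They prove that $K_E$ is rational and that its product with the invariant form of the torus is the canonical form of $E$. They regard this as the beginning of a discrete theory of positive geometries, and name the Grassmannian as the next case to understand.

This paper develops that theory for Grassmannians and other cluster varieties \cite{FZ,FG}. Here there is one lattice of monomials for each cluster. A facet that is flat in the logarithmic coordinates of one cluster is usually curved in another, so the method of \cite{GLX}, which cuts $P$ into simplices, is not available.

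We treat two classes of regions. A \emph{compatible polyhedron} (Definition~\ref{def:compatible}) is cut out by finitely many monomial inequalities, subject to a local condition: those that are tight at a given point are monomials of one chart, for instance of one cluster. Such regions exist in every cluster variety, and need not be compact or convex. For them the sum \eqref{eq:intro} runs over the lattice points of the normal cones. A \emph{cluster polytope} (Definition~\ref{def:clusterpolytope}) is a convex body in a cluster variety of finite type with a piecewise linear support function. For it the sum runs over all cluster monomials. Cluster polytopes are counterparts, in the positive real points, of the tropical polytopes of \cite{GHKK,CMN}. If all variables are frozen, they are the exponentials of polytopes with rational normal fans.

\subsection{Positive geometries and canonical forms}
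A positive geometry is a semialgebraic set carrying a top form whose iterated residues reproduce its iterated boundaries \cite{ABL,Lam}. Our main result (Theorem~\ref{thm:main}) is that every region $E$ of either class has a compactification that is a positive geometry, with canonical form
\begin{equation}\label{eq:main}
\Omega_E=K_E\,\omega,
\end{equation}
where $\omega$ is the cluster volume form. In particular the form is positive in the interior of $E$. The function $K_E$ is also valuative, and has negative degree in every cluster when $E$ is compact (Corollary~\ref{cor:properties}).

For example, normalize the Pl\"ucker coordinates of $\Gr(k,n)$ by $p_{[k]}=1$, and let $\cS$ consist of the other $k$-subsets that contain $k-1$ cyclically consecutive elements. For all $k$ and $n$, the region of $\Gr_{>0}(k,n)$ where $p_I\ge1$ for $I\in\cS$ has canonical form
\begin{equation}\label{eq:ws}
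\Bigg(\sum_{\substack{S\subseteq\cS\\ \text{weakly separated}}}\ \prod_{I\in S}\frac1{p_I-1}\Bigg)\,\omega
\end{equation}
(Theorem~\ref{thm:grass}). For $k\le3$ one may use all Pl\"ucker coordinates, thanks to work of Farber and Postnikov \cite{FP}. In finite type, Gunawan and Muller \cite{GM} showed that the superunitary region, where every cluster variable is at least $1$, is homeomorphic to the generalized associahedron. We find that it is a positive geometry, and that its dual lattice function is the sum of the reciprocals of all cluster monomials.

The proof rests on a curved version of the Brianchon--Gram identity (Theorem~\ref{thm:BG}). It writes $E$ as a signed sum of orthants, each taken in its own chart. To pass from regions to forms we use periods, in the spirit of Brown and Dupont \cite{BD}.

Two further results describe the reach of the theory. A formula of the shape \eqref{eq:main}, valid as the facets move, forces each vertex to be a birational torus chart and forces an exchange relation along each edge (Proposition~\ref{prop:converse}). Compact examples defined by upper bounds on cluster monomials, or by lower bounds, occur only in finite type (Proposition~\ref{prop:finite}). We also point out that the compactification in Theorem~\ref{thm:main} is only birational to the given variety. On the Grassmannian itself we prove the relation between residues and boundaries, but we do not claim the uniqueness axiom for every face.

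\subsection{Connection with physics}
The diagonal entry of the inverse string KLT matrix, or $\alpha'$-corrected scalar amplitude, is a sum over the dissections of a polygon \cite{Miz}. It has been obtained from the associahedron of \cite{ABHY} by periodic repetition \cite{BKPS} and by exponentiation \cite{GLX}. In Example~\ref{ex:klt} it appears as the canonical form of a curved associahedron in $\Gr(2,n)$, with the Pl\"ucker relations in place of the linear relations of \cite{ABHY}. Our compatibility condition is a geometric form of the cluster adjacency observed for singularities of amplitudes \cite{DFG}. Theorem~\ref{thm:main} shows that, for regions defined by monomial inequalities, this adjacency alone produces a positive geometry.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls cluster algebras and relates semialgebraic chains to logarithmic forms. Section~\ref{sec:def} defines the two classes of regions and their dual lattice functions. Section~\ref{sec:properties} proves the Brianchon--Gram identity and deduces the valuative and degree properties. Section~\ref{sec:posgeom} contains the main theorem, its applications, and the two converse statements.

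\section{Preliminaries}\label{sec:prelim}

\subsection{Charts and clusters}
Let $X_{>0}=\R^d_{>0}$ with coordinates $y_1,\dots,y_d$, oriented by $\omega=d\log y_1\wedge\dots\wedge d\log y_d$. Following \cite{FG}, a \emph{chart} is a tuple $\x=(x_1,\dots,x_d)$ such that each $x_i$ is a ratio of polynomials in the $y_j$ with positive real coefficients, and vice versa. Its \emph{logarithmic coordinates} $\log x_i$ identify $X_{>0}$ with $\R^d$. A \emph{monomial} of the chart is a function $a\x^u$ with $a>0$ and $u\in\Z^d$. Any $d$ monomials whose exponents form a basis of $\Z^d$ are again a chart. A \emph{model} is a normal projective real variety with function field $\R(y_1,\dots,y_d)$.

Our cluster algebras are skew-symmetrizable and of geometric type \cite{FZ}. Clusters include the frozen variables, which are invertible. We make no rank assumption, so frozen variables may be set equal to $1$. Taking $y$ to be one cluster, every cluster is a chart, because the exchange relations $xx'=M_1+M_2$ involve no subtraction. We use two facts.
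\begin{enumerate}
\item[(C1)] Every cluster variable is a Laurent polynomial with nonnegative integer coefficients in every cluster \cite{LS,GHKK}.
\item[(C2)] Let $x_i$ be a mutable variable of a cluster $\x$ and let $x'\ne x_i$ be a mutable cluster variable. The lowest exponent of $x_i$ in the expansion of $x'$ in $\x$ is at most $0$, and it is $0$ if $x_i$ and $x'$ lie in a common cluster \cite[Theorem 6.3]{CL}.
\end{enumerate}

The Grassmannian $\Gr(k,n)$, normalized by $p_{[k]}=1$, has a cluster structure with $X_{>0}=\Gr_{>0}(k,n)$. It is of finite type exactly when $(k-2)(n-k-2)\le3$ \cite{Scott}. Two $k$-subsets $I,J$ are \emph{weakly separated} if there are no cyclically ordered $a,b,a',b'$ with $a,a'\in I\setminus J$ and $b,b'\in J\setminus I$. The Pl\"ucker coordinates of a pairwise weakly separated collection lie in a common cluster \cite{OPS}.

\subsection{Chains and logarithmic forms}
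We use the definition of positive geometry from \cite{ABL,Lam}. Let $G$ be an oriented semialgebraic subset of the real points of a normal projective variety $Y$, equal to the closure of its interior. Its \emph{boundary components} are the irreducible components $W$ of the Zariski closure of $\partial G$. Each is normalized and equipped with the closure of the interior of $W\cap\partial G$, with the boundary orientation. A point is a positive geometry with form $\pm1$. In positive dimension, $(Y,G)$ is a \emph{positive geometry} if its boundary components are, and if there is a unique nonzero rational top form that has simple poles along them, has their forms as residues, and has no other poles.

A \emph{chain} is an integer combination of oriented open semialgebraic subsets of the smooth real points of $Y$. We ignore subsets of dimension less than $d=\dim Y$, so chains are birational invariants. We write $[A]$ for the chain of $A\subseteq X_{>0}$, and $\partial_D\sigma$ for the part of the boundary of a chain $\sigma$ that lies in a prime divisor $D$. A rational $d$-form is \emph{logarithmic} if it has at most simple poles on every normal variety birational to $Y$. It suffices to check this on one smooth projective variety on which the polar divisor has normal crossings.

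\begin{definition}
A logarithmic form $\Omega$ \emph{represents} a chain $\sigma$ if there is a smooth dense Zariski open set $U$ such that $\Omega$ is regular on $U$, the chain $\sigma$ is a combination of oriented components of $U(\R)$, and
\[
\int_\gamma\Omega=(2\pi\sqrt{-1})^d\,(\sigma\cdot\gamma)\qquad\text{for all }\gamma\in H_d(U(\C),\Z).
\]
The intersection number is normalized so that $\R^d_{>0}\cdot(S^1)^d=1$ in $(\C^\times)^d$.
\end{definition}

\begin{lemma}\label{lem:represent}
Representation is additive and birationally invariant, and it has the following properties.
\begin{enumerate}
\item A chain is represented by at most one form.
\item Let $\Omega$ represent $\sigma$ and let $D\subset Y$ be a complex prime divisor. If $\partial_D\sigma=0$, then $\Omega$ has no pole along $D$. Otherwise $\Res_D\Omega$ represents $\partial_D\sigma$.
\item If $\x$ is a chart and $0\le r\le d$, then $(-1)^r[x_1>1,\dots,x_r>1]$ is represented by $\prod_{i\le r}\frac{x_i}{1-x_i}\,\omega$.
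\end{enumerate}
\end{lemma}
\begin{proof}
The defining condition persists when $U$ shrinks, which gives additivity and birational invariance. A logarithmic form on $U$ with vanishing periods is zero \cite[3.2.13--14]{Del}. This proves (1).

For (2), shrink $U$ and choose a smooth dense open set $D^\circ\subset D$, disjoint from $U$, such that $U\cup D^\circ$ is smooth and open in $Y$. Let $\gamma$ be a $(d-1)$-cycle in $D^\circ(\C)$ and let $\tilde\gamma\subset U(\C)$ be the boundary of a thin tube around it. With the usual orientation conventions,
\[
\int_{\tilde\gamma}\Omega=2\pi\sqrt{-1}\int_\gamma\Res_D\Omega,\qquad \sigma\cdot\tilde\gamma=\partial_D\sigma\cdot\gamma .
\]
The residue is logarithmic, as one sees on a resolution on which the poles have normal crossings. So it represents $\partial_D\sigma$. If $\partial_D\sigma=0$, its periods vanish and it is zero.

For (3), the group $H_d((\C^\times)^d,\Z)$ is generated by $(S^1)^d$, so the invariant form of a torus represents its positive orthant. By (1), $\omega=\pm\bigwedge_i d\log x_i$ in every chart. Now apply the same observation to the birational coordinates $x_1-1,\dots,x_r-1,x_{r+1},\dots,x_d$.
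\end{proof}

\section{The dual lattice function}\label{sec:def}

\subsection{Compatible polyhedra}
Let $t_1,\dots,t_N$ be monomials, each of some chart, and let
\[
E=\{y\in X_{>0}\mid t_i(y)\le1\text{ for all }i\}.
\]
The \emph{tight set} of $y\in E$ is $\{i\mid t_i(y)=1\}$. We write $\F$ for the family of all tight sets.

\begin{definition}\label{def:compatible}
The set $E$ is a \emph{compatible polyhedron} if $\varnothing\in\F$ and, for each $S\in\F$, the functions $t_i$ with $i\in S$ are monomials of one chart.
\end{definition}

For $S\in\F$, define subsets of $X_{>0}$ by
\[
H_S=\{t_i=1\text{ for }i\in S\},\qquad T_S=\{t_i\le1\text{ for }i\in S\}.
\]
In the logarithmic coordinates of a chart for $S$, the set $H_S$ is an affine subspace and $T_S$ is a full-dimensional polyhedral cone with minimal face $H_S$.

\begin{lemma}\label{lem:faces}
For $S\in\F$, the map $R\mapsto T_S\cap H_R$ is a bijection from $\{R\in\F\mid R\subseteq S\}$ to the faces of $T_S$. The relative interior of this face is $\{y\in H_R\mid t_i(y)<1\text{ for }i\in S\setminus R\}$.
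\end{lemma}
\begin{proof}
We must show that $R\subseteq S$ belongs to $\F$ exactly when it is the set of inequalities of $T_S$ that are tight at some point of $T_S$. One direction holds because $E\subseteq T_S$. For the other, let $q\in E$ have tight set $S$. Near $q$ the remaining inequalities are strict, and the relative interior of every face of $T_S$ has points arbitrarily close to $q$.
\end{proof}

The monomials of the chosen chart that equal $1$ on $H_S$ form a lattice $L_S$ of rank $\codim H_S$. The \emph{normal cone} $N_S\subseteq L_S\otimes\R$ is the pointed cone spanned by the $t_i$ with $i\in S$.

\begin{definition}\label{def:K}
The \emph{dual lattice function} of a compatible polyhedron $E$ is
\[
K_E=\sum_{S\in\F}\ \sum_{t\in\Int(N_S)\cap L_S}t .
\]
\end{definition}

The term $S=\varnothing$ contributes $1$. Every $t$ in the sum has $\max_Et=1$, so this is a sum of the form \eqref{eq:intro}.

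\subsection{Cluster polytopes}
Fix a cluster algebra. Let $V$ be the set of formal products $\x^v=\prod_ix_i^{v_i}$, where $\x$ is a cluster, the $v_i$ are real, and $v_i\ge0$ when $x_i$ is mutable. Thus $V$ is a union of cones, one for each cluster, and its integer points $V_\Z$ are the cluster monomials. For $v\in V$ let $\ell_v=\log\x^v$, a function on $X_{>0}$. The \emph{support function} of a compact set $E\subset X_{>0}$ is $h_E(v)=\max_E\ell_v$.

\begin{definition}\label{def:clusterpolytope}
Suppose that the cluster algebra is of finite type. A \emph{cluster polytope} is a compact set $E\subset X_{>0}$ with nonempty interior such that
\[
E=\{y\in X_{>0}\mid \ell_v(y)\le h_E(v)\text{ for all }v\in V\}
\]
and $h_E$ is linear on each cone of some finite rational fan subdividing $V$. Its \emph{dual lattice function} is
\[
K_E=\sum_{v\in V_\Z}e^{-h_E(v)}\,\x^v .
\]
\end{definition}

No compatibility is assumed here: the normal cone of a vertex may extend over several clusters. Theorem~\ref{thm:BG} will show that $K_E$ depends only on the set $E$, so the two definitions agree when both apply.

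\subsection{A formula for $K_E$}
Call a set $\tau$ of monomials \emph{unimodular} if it is part of a chart. We attach to $E$ a finite family $\Sigma$ of unimodular sets.
\begin{itemize}
\item For a compatible polyhedron, triangulate each $N_S$ into unimodular cones. Let $\Sigma$ consist of the sets of primitive generators of those cones that meet $\Int(N_S)$, for all $S\in\F$.
\item For a cluster polytope, choose a unimodular fan subdividing $V$ on whose cones $h_E$ is linear. Let $\Sigma$ consist of the sets $\{e^{-h_E(\rho)}\x^\rho\}$, one for each cone, where $\rho$ runs over the primitive generators of the cone.
\end{itemize}
In both cases $\varnothing\in\Sigma$, and each $t\in\tau\in\Sigma$ satisfies $t\le1$ on $E$.

\begin{proposition}\label{prop:formula}
The series $K_E$ converges to a positive function on $\Int(E)$, and
\[
K_E=\sum_{\tau\in\Sigma}\ \prod_{t\in\tau}\frac{t}{1-t}.
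\]
In particular $K_E$ is a rational function.
\end{proposition}
\begin{proof}
A nonconstant monomial has no local maximum, so $t<1$ on $\Int(E)$ for all $t\in\tau\in\Sigma$. The relative interiors of the chosen cones partition the terms of $K_E$, and each contributes a product of geometric series.
\end{proof}

\begin{example}\label{ex:pentagon}
In type $A_2$ there are five cluster variables, with $x_{i-1}x_{i+1}=1+x_i$ and indices modulo $5$. The clusters are $\{x_i,x_{i+1}\}$. The regions $E=\{\text{all }x_i\le2\}$ and $E'=\{\text{all }x_i\ge1\}$ are curved pentagons. Both are compatible, since the exchange relation prevents $x_{i-1}$ and $x_{i+1}$ from being tight together. With $t_i=x_i/2$ and $t_i=1/x_i$ respectively, the dual lattice function is
\[
1+\sum_i\frac{t_i}{1-t_i}+\sum_i\frac{t_it_{i+1}}{(1-t_i)(1-t_{i+1})}.
\]
The exchange relations and the identity $\prod_ix_i=3+\sum_ix_i$ reduce this to
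\[
K_E=\frac{9-\sum_ix_i}{\prod_i(2-x_i)},\qquad K_{E'}=\frac{2}{\prod_i(x_i-1)}.
\]
At the vertex $(2,2,\frac32,\frac54,\frac32)$ of $E$, the double residue of $K_E\,\frac{dx_1dx_2}{x_1x_2}$ is $\frac34\big/\big(\frac12\cdot\frac34\cdot\frac12\cdot4\big)=1$.
\end{example}

\section{Properties of $K_E$}\label{sec:properties}

For a unimodular set $\tau$, let $O_\tau=\{y\in X_{>0}\mid t(y)>1\text{ for all }t\in\tau\}$.

\begin{theorem}\label{thm:BG}
Let $E$ be a compatible polyhedron or a cluster polytope. Then
\begin{equation}\label{eq:BG}
[E]=\sum_{\tau\in\Sigma}(-1)^{|\tau|}[O_\tau].
\end{equation}
Consequently $K_E\,\omega$ represents $[E]$.
\end{theorem}

The second assertion follows from the first by Lemma~\ref{lem:represent}(3) and Proposition~\ref{prop:formula}. For an ordinary polytope, \eqref{eq:BG} is the Brianchon--Gram identity for the reflected tangent cones. In our setting the hypersurfaces $t=1$ from different charts may meet outside $E$ in ways that the hypotheses do not describe. We give a separate argument for each class.

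\subsection{The identity for compatible polyhedra}

\begin{proof}[Proof of Theorem~\ref{thm:BG} for compatible polyhedra]
For $R\subseteq S$ in $\F$, put
\[
O_{S,R}=\{y\in H_R\mid t_i(y)>1\text{ for }i\in S\setminus R\}.
\]
Orient $H_R$, and consider the following chain in it:
\[
g_R=[E\cap H_R]-\sum_{S\in\F,\ S\supseteq R}(-1)^{\dim H_R-\dim H_S}[O_{S,R}].
\]
We show that $g_R=0$ by induction on $\dim H_R$.

Let $R'$ run over the members of $\F$ with $R'\supset R$ and $\dim H_{R'}=\dim H_R-1$. Orient $H_{R'}$ as the boundary of the half-space $T_{R'}\cap H_R$. All boundaries below are taken in the manifold $H_R$. Near a point with tight set $S$, the set $E\cap H_R$ coincides with the face $T_S\cap H_R$. By Lemma~\ref{lem:faces}, the facets of this face are indexed by those $R'$ that are contained in $S$. Hence
\[
\partial[E\cap H_R]=\sum_{R'}[E\cap H_{R'}].
\]
In the logarithmic coordinates of a chart for $S$, the set $O_{S,R}$ is the reflection of the relative interior of $T_S\cap H_R$ through a point of $H_S$. Its facets are therefore the closures of the $O_{S,R'}$ with $R'\subseteq S$, and it lies on the side of $H_{R'}$ opposite to $T_{R'}$. Hence
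\[
\partial[O_{S,R}]=-\sum_{R'\subseteq S}[O_{S,R'}].
\]
Together these give $\partial g_R=\sum_{R'}g_{R'}$, which vanishes by induction. Since $H_R$ is connected, $g_R$ is a multiple of $[H_R]$. Near a point of $E$ with tight set $R$, only the terms $[E\cap H_R]$ and $[O_{R,R}]=[H_R]$ are present, and they cancel. So $g_R=0$.

Taking $R=\varnothing$ gives $[E]=\sum_S(-1)^{\dim N_S}[O_{S,\varnothing}]$. The indicator function of $N_S$ is the sum of those of the closed interior cones $\tau$ of its triangulation, with signs $(-1)^{\dim N_S-|\tau|}$. Passing to dual cones preserves linear relations among indicator functions \cite[Chapter IV.1]{Bar}. The dual cones are the closures of $O_{S,\varnothing}$ and of the $O_\tau$. Thus $(-1)^{\dim N_S}[O_{S,\varnothing}]=\sum_\tau(-1)^{|\tau|}[O_\tau]$, and \eqref{eq:BG} follows.
\end{proof}

\subsection{The identity for cluster polytopes}
The space $V$ has no preferred linear structure. We obtain one from each point $y\in X_{>0}$, using the map
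\[
D_y\colon V\longrightarrow T^*_yX_{>0},\qquad v\longmapsto d\ell_v(y),
\]
which is linear on the cone of each cluster. Part (2) of the next lemma is the cotangent counterpart of a theorem of Asaka, Ishibashi and Kano \cite{AIK} on cluster earthquakes.

\begin{lemma}\label{lem:convex}
Let $y\in X_{>0}$.
\begin{enumerate}
\item For every cluster algebra, $D_y$ is injective.
\item In finite type, $D_y$ is a homeomorphism.
\item In finite type, for every $q\in X_{>0}$ the function $D_y(v)\mapsto\ell_v(q)-\ell_v(y)$ is convex on $T_y^*X_{>0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The logarithm of a positive sum of exponentials of linear functions is convex, and it is affine only if the sum has one term. So by (C1), each $\ell_v$ is convex in the logarithmic coordinates of every cluster. It is linear in those of a cluster whose cone contains $v$.

(1) Suppose $D_y(v)=D_y(w)$, with $v,w$ in the cones of clusters $\x,\x'$. The function $\ell_w-\ell_v$ has a critical point at $y$. It is convex in $\log\x$ and concave in $\log\x'$, so $y$ is both a global minimum and a global maximum, and the function is constant. Thus $\ell_w$ is affine in $\log\x$, and each mutable $x'_j$ with $w_j>0$ is a single Laurent term in $\x$. Compare the exponents of a mutable $x_i$, using (C2). If $x_i=x'_j$ for some $j$, then $v_i=w_j$. If $x_i\notin\x'$, then $v_i\le0$, so $v_i=0$. By symmetry the mutable parts of $v$ and $w$ agree, and then so do the frozen parts.

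(2) The image of $D_y$ is a finite union of closed full-dimensional cones. Differentiating an exchange relation $xx'=M_1+M_2$ at $y$ gives
\begin{equation}\label{eq:wall}
d\log x+d\log x'=\pi_1\,d\log M_1+\pi_2\,d\log M_2,\qquad \pi_j=\frac{M_j(y)}{M_1(y)+M_2(y)} .
\end{equation}
So each facet of each cone is shared with a cone lying on its other side. The boundary of the image thus has codimension at least two, and the image is the whole space. With (1), this proves (2).

(3) The function is positively homogeneous, so it suffices to prove that it is subadditive. Suppose $D_y(v)=D_y(v')+D_y(v'')$. Then $\ell_{v'}+\ell_{v''}-\ell_v$ has a critical point at $y$, and it is convex in the logarithmic coordinates of a cluster for $v$. So its value at $q$ is at least its value at $y$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BG} for cluster polytopes]
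We check \eqref{eq:BG} at every point $y$. If $y\in E$, only $\tau=\varnothing$ contributes. Let $y\notin E$, and put
\[
\phi(v)=h_E(v)-\ell_v(y)=\max_{q\in E}\big(\ell_v(q)-\ell_v(y)\big).
\]
By Lemma~\ref{lem:convex}, the set $\{\phi<0\}$ is mapped homeomorphically by $D_y$ onto a convex cone. It is nonempty because $y\notin E$, so it is contractible.

View $\Sigma$ as a simplicial complex, realized in $V$ by the convex hulls of the primitive generators of its cones. Then $|\Sigma|\cap\{\phi<0\}$ is contractible too. Since $\phi$ is linear on each simplex, this set deformation retracts onto the subcomplex induced on the vertices where $\phi<0$. The simplices of that subcomplex are the $\tau$ with $y\in O_\tau$. Its reduced Euler characteristic vanishes, so the right side of \eqref{eq:BG} is $0$ at $y$.
\end{proof}

\subsection{The valuative and degree properties}

\begin{corollary}\label{cor:properties}
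Let $E,E_1,\dots,E_r$ be compatible polyhedra or cluster polytopes.
\begin{enumerate}
\item If $\sum_ia_i[E_i]=0$ with $a_i\in\Z$, then $\sum_ia_iK_{E_i}=0$.
\item On every model, $K_E\,\omega$ has poles only along divisors $D$ with $\partial_D[E]\ne0$. The poles are simple, and the residue along $D$ represents $\partial_D[E]$.
\item If $E$ is compact and $K_E=f/g$ with $f,g$ polynomials in some chart, then the Newton polytope of $f$ lies in the interior of that of $g$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm:BG} and Lemma~\ref{lem:represent}. For (3), apply (2) to the toric compactifications of the chart. Along each toric divisor $\omega$ has a pole and $K_E\,\omega$ does not, so $K_E$ vanishes there. Hence every nonzero integer linear functional has a smaller maximum on the Newton polytope of $f$ than on that of $g$.
\end{proof}

\section{Positive geometries in cluster varieties}\label{sec:posgeom}

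\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $E$ be a compatible polyhedron or a cluster polytope. There is a smooth model $Y$, containing $X_{>0}$ as an open subset of $Y(\R)$, such that $(Y,\overline E)$ is a positive geometry with canonical form $K_E\,\omega$. This form is positive on $\Int(E)$.
\end{theorem}

We build $Y$ from toric varieties, one for each chart involved. The \emph{nonnegative part} of a toric variety is the closure of the positive part of its torus.

\begin{lemma}\label{lem:toric}
Given finitely many charts $\x^\alpha$, there are smooth complete toric compactifications $Y^\alpha$ of their tori, one of them projective, such that:
\begin{enumerate}
\item each coordinate $x^\alpha_i$ is a morphism $Y^\alpha\to\mathbb P^1$;
\item the birational maps $Y^\alpha\dashrightarrow Y^\beta$ are regular along the nonnegative parts and identify them.
\end{enumerate}
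\end{lemma}
\begin{proof}
Write the coordinates of each chart as ratios of polynomials with positive coefficients in each other chart. Tropicalization gives piecewise linear bijections between the cocharacter spaces that preserve the integer points, and we use them to identify these spaces. Choose a complete rational fan such that, on each cone, the bijections and the tropicalizations of all these polynomials are linear, and each tropical coordinate is nonnegative or nonpositive. Refine it so that it is unimodular and projective in one chart \cite{CLS}. It is then unimodular in every chart, and defines the varieties $Y^\alpha$. The sign condition gives (1).

Fix a maximal cone, with affine toric coordinates $z$ on $Y^\alpha$ and $z'$ on $Y^\beta$. If a polynomial in $\x^\alpha$ has positive coefficients and its tropicalization is linear on the cone, then it is a Laurent monomial in $z$ times a polynomial in $z$ with positive coefficients and nonzero constant term. The functions $z_j$ and $z_j'$ have the same tropicalization on the cone. Hence $z'_j=z_ju_j(z)$, where $u_j$ is regular and positive on $\R^d_{\ge0}$. The same holds with $\alpha$ and $\beta$ exchanged, which proves (2).
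\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend each $\tau\in\Sigma$ to a chart and let $Y^\tau$ be the varieties of Lemma~\ref{lem:toric}. By resolution of indeterminacies there is a smooth model $Y$ with morphisms to all $Y^\tau$ that are isomorphisms over Zariski neighborhoods of the nonnegative parts. Write $Y_{\ge0}\subset Y$ for the common nonnegative part.

\smallskip\noindent\textbf{Step 1: boundaries of the orthants.}
Take a torus orbit closure in $Y^\tau$, and some members $t$ of $\tau$ that are not identically $0$ or $\infty$ on it. Call its intersection with the hypersurfaces $t=1$ a \emph{$\tau$-flat}. By Lemma~\ref{lem:toric}(1), in affine toric coordinates each $t$ or its inverse is a monomial with nonnegative exponents. So where a flat $Z$ meets such an affine chart, it is the product of a subtorus in some of the coordinates and an affine space in the others. It follows that $Z$ is a smooth complete toric variety whose toric divisors are again $\tau$-flats, and whose nonnegative part is $Z_{\ge0}=Z\cap Y_{\ge0}$. We use the same names for the strict transforms in $Y$.

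By induction, each iterated boundary of $[O_\tau]$ is a combination of the regions into which the hypersurfaces $t=1$, for $t\in\tau$, divide the nonnegative part of a $\tau$-flat $Z$. The boundary of such a region lies in $\tau$-flats $W\subset Z$ of two kinds:
\begin{enumerate}
\item[(a)] toric divisors of $Z$;
\item[(b)] divisors $Z\cap\{t=1\}$, where $t\in\tau$ is not constant on $Z$.
\end{enumerate}

\smallskip\noindent\textbf{Step 2: the faces of $\overline E$.}
Let $(Z,G)$ be a pair reached from $(Y,\overline E)$ by repeatedly taking boundary components. We claim that $Z$ is a flat, that $G\subseteq Z_{\ge0}$ is oriented by restricting one orientation of $Z_{\ge0}$, and that $[G]$ is the corresponding iterated boundary of $[E]$. This holds for $(Y,\overline E)$. Note that $E$ is the closure of its interior, being locally a full-dimensional cone in one case and convex in logarithmic coordinates in the other.

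Assume the claim for $(Z,G)$, and let $W$ be a boundary component. Since $G$ is the closure of its interior and is coherently oriented, its topological boundary has pure codimension one and is the support of $\partial[G]$. So $\partial_W[G]\ne0$, and the support of this chain is the set attached to $W$ in the recursion. By \eqref{eq:BG}, some $[O_\tau]$ has a nonzero iterated boundary along the same flag of subvarieties. For this $\tau$, both $Z$ and $W$ are $\tau$-flats, and $W$ is of kind (a) or (b). In either case $G$ lies on one side of $W$: in case (a) because $G\subseteq Z_{\ge0}$, and in case (b) because $t\le1$ on $\overline E$. So $\partial_W[G]$ has multiplicity one and is coherently oriented in $W_{\ge0}$. This proves the claim.

\smallskip\noindent\textbf{Step 3: the forms.}
By Theorem~\ref{thm:BG} and Lemma~\ref{lem:represent}(2), the iterated residue $\Omega_G$ of $K_E\,\omega$ represents $[G]$. On the normalization of $Z$ it has at most simple poles, only along the boundary components, and its residues are their forms. If $G$ is a point, then $\Omega_G=\pm1$. If $\dim G>0$, then $G$ has nonempty boundary, because $Z_{\ge0}$ is connected and has nonempty boundary. So $\Omega_G\ne0$ by induction on dimension.

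Finally, two forms with the same residues differ by a top form without poles on the normalization of $Z$. That variety has a birational morphism onto a smooth complete toric variety of positive dimension. The difference descends to a holomorphic top form there, so it is zero. Thus $(Y,\overline E)$ is a positive geometry. Positivity is part of Proposition~\ref{prop:formula}.
\end{proof}

\subsection{Curved associahedra}
Consider a cluster algebra of finite type with $f$ frozen variables. Fix a full-dimensional rational polytope $Q\subset\R^f$ and a number $c_x>0$ for each mutable cluster variable $x$. For a cluster monomial $M$, let $M(c,z)$ be the result of substituting $c_x$ for each mutable $x$ and $z\in\R^f_{>0}$ for the frozen variables. The condition below is a multiplicative form of the inequalities used in \cite{CFZ} to realize generalized associahedra.

\begin{theorem}\label{thm:assoc}
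Suppose that $c_xc_{x'}>M_1(c,z)+M_2(c,z)$ for every exchange relation $xx'=M_1+M_2$ and every $z\in\exp(Q)$. Let $E$ be the region where the frozen variables lie in $\exp(Q)$ and $x\le c_x$ for every mutable $x$. Then $E$ is a cluster polytope, and a set of the hypersurfaces $x=c_x$ meets in $E$ exactly when the variables lie in a common cluster. The canonical form of $E$ is
\[
K_{\exp(Q)}\cdot\sum_{S}\ \prod_{x\in S}\frac{x}{c_x-x}\ \omega,
\]
where $S$ runs over the sets of mutable variables contained in a cluster.
\end{theorem}

Such constants exist for every $Q$. Take a point $p$ at which all frozen variables equal $1$, and put $c_x=x(p)^s$. Then $c_xc_{x'}=(M_1(p)+M_2(p))^s$, which for large $s$ exceeds any fixed multiple of $M_1(p)^s+M_2(p)^s$.

\begin{proof}
For $z\in\exp(Q)$ and $y\in X_{>0}$, define $\phi_{y,z}(v)=\log\x^v(c,z)-\ell_v(y)$, and regard it as a piecewise linear function on $T^*_yX_{>0}$ by means of $D_y$. With $\pi_1,\pi_2$ as in \eqref{eq:wall}, concavity of the logarithm gives
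\[
\sum_{j=1}^2\pi_j\log\frac{M_j(c,z)}{M_j(y)}\le\log\frac{M_1(c,z)+M_2(c,z)}{M_1(y)+M_2(y)}<\log\frac{c_x}{x(y)}+\log\frac{c_{x'}}{x'(y)}.
\]
By \eqref{eq:wall}, this says that $\phi_{y,z}$ is strictly convex across each wall. So it is convex, and its maximal domains of linearity are the cones of the clusters.

Let $p$ be the point at which a given cluster takes the values $(c,z)$. Then $\phi_{p,z}$ vanishes on the cone of that cluster, so it is positive elsewhere. Thus $p\in E$, and the mutable variables that are tight at $p$ are exactly those of the cluster. It follows that $E$ has nonempty interior and that
\[
h_E(v)=\max_{z\in\exp(Q)}\log\x^v(c,z),
\]
which is piecewise linear on a rational fan. In the logarithmic coordinates of a cluster, each $\ell_v$ lies above its tangent plane at $p$. As $D_p$ is onto, every linear functional is bounded above on $E$, so $E$ is compact. Hence $E$ is a cluster polytope. The formula for $h_E$ gives the stated product for $K_E$, and Theorem~\ref{thm:main} applies.

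Finally, let $y\in E$ have frozen coordinates $z$. Then $\phi_{y,z}\ge0$, so its zero set is convex and lies in one domain of linearity. Thus the variables tight at $y$ lie in one cluster.
\end{proof}

\begin{example}\label{ex:klt}
In $\Gr(2,n)$ the mutable variables $p_{ij}$ are the diagonals of an $n$-gon, and the sets $S$ are its dissections. Write $p_{ij}/c_{ij}=\exp(-2\pi\sqrt{-1}\,\alpha'X_{ij})$. The sum in Theorem~\ref{thm:assoc} becomes
\[
\sum_{\text{dissections }S}\ \prod_{ij\in S}\frac1{\exp(2\pi\sqrt{-1}\,\alpha'X_{ij})-1}.
\]
Up to normalization this is the $\alpha'$-corrected amplitude of \cite{Miz}. The theorem applies in the same way to $\Gr(3,6)$, $\Gr(3,7)$ and $\Gr(3,8)$. It gives compact positive geometries in every other Grassmannian after enough variables of a seed are frozen to reach finite type.
\end{example}

\subsection{Superunitary regions and weak separation}

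\begin{proposition}\label{prop:lower}
Let $\cS$ be a finite set of mutable or frozen variables in any cluster algebra, and let $E=\{x\ge1\text{ for all }x\in\cS\}$. Suppose that at each point of $E$ the members of $\cS$ that equal $1$ lie in a common cluster. Then $E$ is a compatible polyhedron, and
\[
K_E=\sum_S\ \prod_{x\in S}\frac1{x-1},
\]
where $S$ runs over the subsets of $\cS$ contained in a cluster.
\end{proposition}
\begin{proof}
The variables in a tight set are part of a coordinate system, so any of them can be increased slightly. Thus every subset of a tight set is a tight set. At the point where a given cluster is $(1,\dots,1)$, every cluster variable is a positive integer by (C1), so this point lies in $E$. Hence the tight sets are exactly the subsets of $\cS$ contained in a cluster. Each normal cone is unimodular, with generators $1/x$, and Proposition~\ref{prop:formula} gives the formula.
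\end{proof}

In finite type without frozen variables, the set of all cluster variables satisfies the hypothesis: the superunitary region is the union of the cells on which a given subset of a cluster equals $1$ and all other variables exceed $1$ \cite{GM}. Theorem~\ref{thm:main} now gives the following.

\begin{corollary}
The superunitary region of a cluster algebra of finite type is a positive geometry with canonical form $\big(\sum_m m^{-1}\big)\,\omega$, the sum running over all cluster monomials.
\end{corollary}

\begin{theorem}\label{thm:grass}
Let $2\le k\le n-2$. Let $\cS$ be the family of $k$-subsets $I\ne[k]$ of $[n]$ that contain $k-1$ cyclically consecutive elements. If $k\le3$, we may instead take all $k$-subsets $I\ne[k]$. Then
\[
E=\{p_I\ge1\text{ for all }I\in\cS\}\subset\Gr_{>0}(k,n)
\]
is a compatible polyhedron. Its closure in a suitable model is a positive geometry with canonical form \eqref{eq:ws}.
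\end{theorem}
\begin{proof}
It suffices to show that every tight set is weakly separated. Indeed, weakly separated collections lie in clusters, so Proposition~\ref{prop:lower} then applies, and its proof shows that the tight sets are exactly the weakly separated subsets of $\cS$. For $k\le3$, the Pl\"ucker coordinates of smallest value at a point of $\Gr_{>0}(k,n)$ are weakly separated \cite[Section 5]{FP}. This settles the second choice of $\cS$.

For the first choice, let $I=A\cup\{j\}$ and $J=B\cup\{l\}$, where $A$ and $B$ are cyclic intervals of length $k-1$. Suppose that $I$ and $J$ are not weakly separated, and take four elements that alternate between $I\setminus J$ and $J\setminus I$. The two from $I\setminus J$ cannot both lie in the interval $A$, so one of them is $j$. Likewise one of the other two is $l$. In particular $j,l\notin A\cup B$. Call the remaining two elements $a\in A\setminus B$ and $b\in B\setminus A$. We claim that
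\begin{equation}\label{eq:ineq}
p_{A\cup j}\,p_{B\cup l}>p_{A\cup l}\,p_{B\cup j}\qquad\text{on }\Gr_{>0}(k,n).
\end{equation}
After exchanging $I$ and $J$ if necessary and rotating the labels, we may assume that $1=l<j<b<a$. Then $A$ and $B$ are ordinary intervals in $(j,n]$, and $A$ is a shift of $B$ to the right. Let $\{s\}\cup C$ and $C\cup\{u\}$ be consecutive intervals of length $k-1$ in $(j,n]$, with $s<u$. The Pl\"ucker relation
\[
p_{Cls}\,p_{Cju}=p_{Clj}\,p_{Csu}+p_{Clu}\,p_{Cjs}
\]
gives $p_{Cju}/p_{Clu}>p_{Cjs}/p_{Cls}$. Shifting $B$ to $A$ one step at a time proves \eqref{eq:ineq}. Both factors on the right of \eqref{eq:ineq} are at least $1$ on $E$, so $p_I$ and $p_J$ are not both tight.
\end{proof}

\subsection{The role of the hypotheses}
We first show that exchange relations are forced by the shape of the canonical form. No cluster structure is assumed in the next statement. A \emph{vertex} is a zero-dimensional iterated boundary component.

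\begin{proposition}\label{prop:converse}
Let $\eta\neq0$ be a rational top form on a normal projective real variety $Y$ of dimension $d$, and let $f_1,\dots,f_N\in\R(Y)$. Let $\Delta$ be a simplicial complex on $[N]$, each facet of which indexes $d$ algebraically independent functions. Suppose that, for all $c$ in a nonempty open subset of $\R^N_{>0}$,
\[
\sum_{S\in\Delta}\ \prod_{i\in S}\frac{f_i}{c_i-f_i}\ \eta
\]
is the canonical form of a positive geometry in $Y$ that has at most one vertex on $\{f_i=c_i\text{ for }i\in S\}$ for each facet $S$. Then for each facet $S$ the map $(f_i)_{i\in S}$ is birational and $\eta=\pm\bigwedge_{i\in S}d\log f_i$. If $R\cup\{j\}$ and $R\cup\{j'\}$ are facets, then $f_jf_{j'}$ or $f_j/f_{j'}$ is a rational function of the $f_i$ with $i\in R$.
\end{proposition}
\begin{proof}
Fix a facet $S$ and write $\eta=J\bigwedge_{i\in S}d\log f_i$. Choose $c$ generic in the given open set. The number of complex solutions $q$ of $f_i=c_i$, $i\in S$, is the degree of the map $(f_i)_{i\in S}$. At each of them $Y$ is smooth, the $d$ hypersurfaces cross transversally, $J$ is finite and nonzero, and $f_j\ne c_j$ for $j\notin S$. The iterated residue at $q$ is therefore $\pm J(q)\ne0$. A canonical form has nonzero iterated residues only at vertices, where they are $\pm1$. So the degree is $1$, and $J=\pm1$ because $c$ is generic. For two adjacent facets this gives $\partial\log f_{j'}/\partial\log f_j=\pm1$ in the coordinates indexed by $R\cup\{j\}$, which is the last assertion.
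\end{proof}

The second statement explains why the regions of Theorem~\ref{thm:assoc}, and compact superunitary regions, have no direct analogue in infinite type.

\begin{proposition}\label{prop:finite}
Let $E$ be a nonempty compact set cut out by finitely many upper bounds on cluster monomials, or by finitely many lower bounds. Suppose that at each point of $E$ the tight monomials belong to one cluster. Then the cluster algebra is of finite type.
\end{proposition}
\begin{proof}
Let $x$ be a mutable cluster variable. Let $q\in E$ maximize $x$ in the case of upper bounds, and minimize it in the case of lower bounds. Near $q$, the set $E$ is a polyhedral cone in the logarithmic coordinates of a cluster. By Farkas' lemma, $d\log x(q)=D_q(w)$, where $w$ is a product of nonnegative powers of the tight monomials. By Lemma~\ref{lem:convex}(1), $x$ occurs in one of them. So there are only finitely many cluster variables.
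\end{proof}

\end{document}
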